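# Joint Communication and Quickest Change Detection: Capacity Regions and a Cube-Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single signal must carry a message and let a detector notice a change in the channel as quickly as possible. Previous work gave achievable rate–delay regions, with converses only for special codes. We determine the regions for arbitrary codes, with and without feedback, when monitoring must continue throughout the transmission. The data channel may depend on the state, and there may be several post-change states. Without feedback, the Seo–Lim tradeoff is optimal. With feedback, there is no tradeoff. We then find the second-order term of the optimal open-loop delay at false-alarm rate $\alpha$. This term is bounded in classical change detection. Here, on curved parts of the tradeoff, it has order $(\log(1/\alpha))^{1/3}$. For a noiseless data channel we obtain its exact constant.

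## 1. Introduction

Put $b=\log(1/\alpha)$. A good detector has delay about $b/\Delta$ for some speed $\Delta$. The basic question is which speeds are compatible with a data rate $R$.

**Previous results.** Seo and Lim [1] introduced the problem. For every input law $p$, they achieved rates below the mutual information of the data channel together with speeds below the average divergence of the sensing channel. Their converse assumes that all long windows of all codewords have approximately the same composition. They left three problems open: a converse for arbitrary codes, state-dependent data channels, and the value of feedback.

Lim and Seo [2] gave a feedback inner bound that allows state-dependent data channels. It uses one input law for each post-change state, and rate is still traded against speed within each state. Their delay converse applies only to their own code construction.

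Without communication, the optimal speed is due to Lorden [3], and with controlled sensing to Veeravalli, Fellouris and Moustakides [5]. It is also known that the best experiment can be used rarely before the change at a bounded cost in delay [6, 7].

**New results.** We first show that the literal definitions of [1] let the system stop monitoring, which makes the desired converse false (Proposition 1). We then require monitoring to continue and settle all three open problems (Theorems 1 and 2). Finally, Theorem 3 determines the second-order behavior of the delay, optimized over all open-loop codes and detectors. To our knowledge, no such result was known for any channel exhibiting a tradeoff.

## 2. Model and results

Alphabets are finite and logarithms are natural. In state $s\in\{0,\dots,S\}$, the channel is a memoryless broadcast channel $Q_s(y,z|x)$. Its marginals are the sensing channel $W_s(y|x)$ and the data channel $V_s(z|x)$. We assume $W_s\ne W_0$ for $s\ge1$. As in [1, 2], log-likelihood ratios are bounded: $|\log(W_s/W_0)|\le\gamma$. Define

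$$c_s(x)=\mathrm{KL}\big(W_s(\cdot|x)\,\|\,W_0(\cdot|x)\big),\qquad \Delta_s^*=\max_x c_s(x)=c_s(x_s^*).$$

The *weight* of an input string is the sum of $c_s$ over its letters.

Under $P_{\nu,s}$ the state is $0$ before time $\nu$ and $s$ from then on. Under $P_\infty$ it is always $0$.

A scheme of length $n$ and rate $R$ has at least $e^{nR}$ messages $m$. Its encoder is either *open loop*, $X_t=x_t(m)$, or uses *feedback*, $X_t=x_t(m,Y^{t-1})$. The decoder sees only $Z^n$. The detector outputs alarms $A_t(m,Y^t)\in\{0,1\}$. Let $d_\nu$ count the slots from $\nu$ through the first alarm at or after $\nu$, or through slot $n$ if there is none.

Delays $(D_s)$ are *achievable at $(R,\alpha)$* if, for all large $n$, there are schemes satisfying the following conditions.

1. The decoding error probability tends to zero uniformly in $m$, $s$ and $\nu\in\{1,\dots,n,\infty\}$.
2. For every message, $E_\infty\sum_{t\le n}A_t\le\alpha n$.
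3. For every message, every $\nu\le n$ and every $s\ge1$, $E_{\nu,s}[d_\nu\mid Y^{\nu-1}]\le D_s$ almost surely.

The *capacity region* is the closure of the set of nonnegative $(R,\Delta_1,\dots,\Delta_S)$ admitting achievable delays with $\liminf_{\alpha\to0}b/D_s\ge\Delta_s$ for all $s\ge1$.

This is the usual repeated-alarm formulation [8] with Lorden's worst-case delay. In [1], there is instead one stopping time, whose mean under $P_\infty$ must be at least $1/\alpha$ in the limit $n\to\infty$. Some modification of that definition is necessary.

**Proposition 1.** *Under the definitions of [1], open-loop codes achieve the capacity of the data channel and the speed $\Delta_1^*$ simultaneously.*

*Proof.* Prefix every word of a capacity-achieving code with $\lfloor\sqrt n\rfloor$ copies of $x_1^*$. Let $\tau$ be the classical CUSUM stopping time for this constant input. It has $E_\infty\tau\ge1/\alpha$ and delay $(1+o(1))b/\Delta_1^*$ [3]. Stop at $\min(\tau,\lfloor\sqrt n\rfloor)$. Truncation cannot increase the delay, and the mean time to false alarm tends to $E_\infty\tau$. ∎

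Our open-loop converse also holds under Lorden's original single-alarm criteria, provided $n\le1/(2\alpha)$. This is shown at the end of Section 4.

**Theorem 1 (open loop).** *The open-loop capacity region consists of the tuples for which some input law $p$ satisfies*

$$R\le\min_{0\le s\le S}I(p,V_s),\qquad \Delta_s\le E_p\,c_s\quad(1\le s\le S).$$

Partition the states into *classes* according to equality of $W_s$, and put

$$C_{\rm fb}=\min_{\text{classes }\mathcal K}\ \max_p\ \min_{s\in\mathcal K}I(p,V_s).$$

If the $W_s$ are distinct, this is the smallest of the capacities of the $V_s$.

**Theorem 2 (feedback).** *The feedback capacity region is the box*

$$[0,C_{\rm fb}]\times\prod_{s=1}^S[0,\Delta_s^*].$$

*All achievable delays satisfy $D_s\ge b/\Delta_s^*-O(1)$. Every $R<C_{\rm fb}$ is achievable with $D_s\le b/\Delta_s^*+O(\sqrt{b\log b})$ for all $s\ge1$, and with $D_1\le b/\Delta_1^*+O(1)$ when $S=1$. The detector need not know the message.*

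In the model of [1], where $S=1$ and $V_0=V_1=V$, the inner bound of [2] equals the open-loop region. Theorem 2 enlarges it to the full rectangle.

For the last theorem we work in that model. Write $c=c_1$, $\Delta^*=\Delta_1^*$ and

$$C(\Delta)=\max\{I(p,V):E_pc\ge\Delta\}.$$

This function is continuous, concave and nonincreasing on $[0,\Delta^*]$. Fix a rate in the tradeoff range $C(\Delta^*)<R<C(0)$, and let $\Delta$ solve $C(\Delta)=R$. Let $D(R,\alpha)$ be the infimum of achievable open-loop delays.

**Theorem 3 (cube-root law).** *As $\alpha\to0$:*

**(a)** *Always, $-O(\log b)\le D(R,\alpha)-b/\Delta\le O(b^{1/3})$.*

**(b)** *If $C$ is affine near $\Delta$, then $D(R,\alpha)=b/\Delta+O(\log b)$.*

**(c)** *Suppose $\Delta$ belongs to no nondegenerate closed interval on which $C$ is affine, and is not one of the finitely many values $c(x)$. Then $D(R,\alpha)-b/\Delta$ lies between two positive multiples of $b^{1/3}$.*

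**(d)** *Suppose $Z=X$. Choose $\lambda>0$ so that $p(x)\propto e^{\lambda c(x)}$ has entropy $R$, and put $\sigma^2=\operatorname{Var}_p c$. Then*

$$D(R,\alpha)=\frac b\Delta+\left(\frac{9\pi^2\sigma^2}{8\lambda\Delta^4}\right)^{1/3}b^{1/3}+o(b^{1/3}).$$

By strict concavity of mutual information, part (c) covers every rate in the tradeoff range of a binary-input channel. This includes the binary example of [1].

The exponent has a simple explanation. Delay $T$ essentially requires every window of $T$ letters to have weight at least $b$. Fold a codeword into rows of length $T$. The requirement then says that suitably centered partial sums along the rows form non-crossing paths. Spacing the paths $k$ apart wastes a rate of order $k/T$, while preventing crossings costs a rate of order $1/k^2$. These costs balance at $k\asymp T^{1/3}$. The same balance appears for ordered random walks under area tilts [13].

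Throughout, implied constants do not depend on $\alpha$ or $n$. We often use the Gibbs variational inequality

$$E_PF\le\mathrm{KL}(P\|Q)+\log E_Qe^F.\tag{1}$$

## 3. Two tools

Let $s_t\in\{0,\dots,S\}$ be determined by $(m,Y^{t-1})$, and put $L_t=W_{s_t}(Y_t|X_t)/W_0(Y_t|X_t)$. The *CUSUM with threshold $h>0$* starts from $U_0=0$ and computes $U_t=(U_{t-1}+\log L_t)^+$. When $U_t\ge h$, it raises an alarm and resets to zero.

**Lemma 1.** *The expected number of alarms under $P_\infty$ is at most $ne^{-h}$. Whatever the past, an alarm occurs in $[\nu,t]$ if $\sum_{i=\nu}^t\log L_i\ge h$. If $s_t\equiv s$ and every interval of $u$ letters of an open-loop codeword has weight at least $au-k$, where $a>0$, the delay is at most $(h+\gamma+k)/a$.*

*Proof.* Define the Shiryaev–Roberts statistic by

$$\rho_0=0,\qquad \rho_t=\big(1+(1-A_{t-1})\rho_{t-1}\big)L_t.\tag{2}$$

Taking expectations and telescoping gives $E_\infty\sum A_t\rho_t\le n$. By induction, $e^{U_t}\le\max(1,\rho_t)$, so $\rho_t\ge e^h$ at each alarm. This proves the first claim. The second follows from $U\ge0$.

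For the third, stop when the log-likelihood sum from $\nu$ first reaches $h$, or at slot $n$. The stopped sum is at most $h+\gamma$. By Wald's identity, its mean is the expected weight traversed. ∎

The next lemma is a version of compound-channel coding [9] that tolerates overwritten symbols.

**Lemma 2.** *Let $P_0,\dots,P_S$ be laws on $\mathcal X^\ell$ with $I(P_s,V_s^\ell)>\ell R$ for all $s$. There are $\varepsilon>0$, rate-$R$ codebooks $u^s(m)\in\mathcal X^n$, and decoders with the following properties.*

*Each $u^s(m)$ is a prefix of a concatenation of blocks from the support of $P_s$, and $u^s=u^{s'}$ if $P_s=P_{s'}$. Call the input that follows $u^0(m)$ before $\nu$ and $u^s(m)$ afterwards nominal. For any feedback encoder, the error probability is at most*

$$o(1)+P_{\nu,s}\{X^n\text{ differs from the nominal input in more than }\varepsilon n\text{ slots}\},$$

*uniformly in $m,\nu,s$.*

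*Proof.* For each distinct $P_s$, draw $2\lceil e^{nR}\rceil$ codewords with independent blocks. Choose $R<R'<\min_sI(P_s,V_s^\ell)/\ell$. For a hypothesis $\vartheta=(\nu,s)$, let $i_\vartheta(m,z^n)$ be the sum of the information densities of the complete nominal blocks, omitting the block containing $\nu$. Impossible outputs receive the value $-\infty$.

Decode to the unique $m$ such that $i_\vartheta(m,z')\ge nR'$ for some $\vartheta$ and some $z'$ within Hamming distance $\varepsilon n$ of $Z^n$.

Define $\tilde Z_t=Z_t$ when $X_t$ is nominal. Otherwise, draw $\tilde Z_t$ afresh from the channel with the nominal input. Since the encoder is causal, $\tilde Z^n$ has exactly the nominal output law. If at most $\varepsilon n$ inputs are changed, an error implies one of two events:

- $i_\vartheta(m,\tilde Z^n)<nR'$ for the true $m,\vartheta$;
- $i_{\vartheta'}(m',z')\ge nR'$ for some $m'\ne m$, some $\vartheta'$, and some $z'$ within distance $2\varepsilon n$ of $\tilde Z^n$.

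The probabilities of these events do not depend on the encoder. Averaged over codebooks, the first is exponentially small by Hoeffding's inequality. By Markov's inequality, the second is at most $O(n)e^{-n(R'-R)}$ times the size of the Hamming ball. This is exponentially small when $\varepsilon$ is small. Sum over the $O(n)$ true hypotheses, fix a good codebook, and discard the worse half of the messages. ∎

## 4. Proof of Theorem 1

**Achievability.** We use constant subblock compositions, as in [1, 14]. Let $p$ be a type of length $\ell$, and let every $P_s$ be uniform on its type class. The type class has $p^\ell$-probability at least $(\ell+1)^{-|\mathcal X|}$, so

$$I(P_s,V_s^\ell)\ge\ell I(p,V_s)-|\mathcal X|\log(\ell+1).$$

Apply Lemma 2. Every interval of $u$ letters has weight at least $uE_pc_s-2\ell\gamma$. Run one CUSUM for each $s\ge1$, with threshold $b+\log S$. Lemma 1 gives false-alarm rate at most $\alpha$ and $D_s\le b/E_pc_s+O(1)$ whenever $E_pc_s>0$. Let $\ell\to\infty$ and take the closure.

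**Converse.** Suppose $D_s\le T-1$ for an integer $T=\Theta(b)$, and take $n\ge T^5$. Fix a message. Call $t\in\{0,\dots,n-1\}$ *quiet* if $t+T^2<n$ and

$$P_\infty\{\text{an alarm occurs in }(t,t+T^2]\}\le\alpha T^5.$$

These probabilities sum to at most $T^2\alpha n$. Therefore

$$\#\{t\text{ not quiet}\}\le2n/T^3.\tag{3}$$

**Lemma 3.** *Every codeword satisfies $D_s\cdot\frac1n\sum_ic_s(x_i)\ge b-O(\log b)$.*

*Proof.* Let $t$ be quiet and put $d=\min(d_{t+1},T^2)$. Under $P_{t+1,s}$, an alarm occurs in $(t,t+T^2]$ with probability at least $1-1/T$.

By Wald's identity, the divergence between $P_{t+1,s}$ and $P_\infty$ on the observations through time $t+d$ equals the expected weight traversed. Apply data processing to the alarm event to get

$$E_{t+1,s}\sum_{i=t+1}^{t+d}c_s(x_i)\ge(1-1/T)(b-5\log T)-\log2=:h'.$$

Now run an auxiliary Markov chain from $0$ to $n$. From a quiet $t$, it jumps forward by an independent copy of the corresponding $d$. From any other $t$, it moves one step. Let $J$ count the jumps from quiet times.

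Each such jump has conditional mean length at most $D_s$ and conditional mean weight at least $h'$. The jumps cover disjoint intervals. Hence

$$n\le D_s\,EJ+2n/T^3,\qquad \sum_ic_s(x_i)\ge h'\,EJ.$$

Eliminating $EJ$ proves the lemma. ∎

Take a uniform message, and let $\bar p$ be the time-averaged input law. Fano's inequality with $\nu=1$ and with $\nu=\infty$ gives $R\le I(\bar p,V_s)+o(1)$ for every $s$. For each $s$ with $\Delta_s>0$, Lemma 3 gives $E_{\bar p}c_s\ge\Delta_s-o(1)$. Take a limit point of $\bar p$ as $n\to\infty$ and then $\alpha\to0$. This proves Theorem 1. ∎

**The single-alarm formulation.** Suppose a code of length $n\le1/(2\alpha)$ is used repeatedly. Suppose that, for every message sequence, a single stopping time $N$ has $E_\infty N\ge1/\alpha$ and Lorden delay at most $D_s$.

Repeat one codeword. Call a residue class modulo $n$ quiet if it contains a $t$ with $P_\infty(N\le t+T^2\mid N>t)\le\alpha T^5$. Summing over $t$ in any other class gives

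$$\sum_tP_\infty(t<N\le t+T^2)\ge\alpha T^5\left(\frac{E_\infty N}{n}-1\right)\ge\frac{T^5}{2n}.$$

The sum over all $t$ is at most $T^2$, so at most $2n/T^3$ classes are not quiet. Run the chain of Lemma 3 over many periods, using jump laws conditioned on $N>t$. This proves Lemma 3 in this formulation too. The converse follows for any family of codes whose error probability tends to zero.

## 5. Proof of Theorem 2

### 5.1 Converse

For the rate, fix a class and take a uniform message $M$. If the state is constant, the law of $(M,X^n,Y^n)$ is the same for every state in the class. So is the time-averaged input law $\bar p$. For each such state,

$$I(M;Z^n)\le\sum_tI(M,Y^{t-1},Z^{t-1};Z_t)\le\sum_tI(X_t;Z_t)\le nI(\bar p,V_s).$$

Fano's inequality gives $R\le C_{\rm fb}$.

For the delay, fix a message and $s\ge1$. Set $A_n=1$, which adds at most one false alarm and changes no delay. Define $\rho_t$ by (2), using $s_t\equiv s$ and the given detector's alarms. Thus $\rho_t$ sums $\prod_{i=\nu}^tL_i$ over those $\nu\le t$ with no alarm in $[\nu,t-1]$. Changing measure term by term gives

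$$\sum_tE_\infty\rho_t=\sum_\nu E_{\nu,s}d_\nu\le nD_s,\qquad \sum_tE_\infty A_t\rho_t=n.\tag{4}$$

Let $\varphi(\rho)=\rho\log\rho+\sqrt\rho$. Condition on the past, and write $u=(1-A_{t-1})\rho_{t-1}$, $x=X_t$ and $\beta_x=\sum_y\sqrt{W_s(y|x)W_0(y|x)}$. Then

$$E_\infty[\varphi(\rho_t)\mid Y^{t-1}]-\varphi(u)\le(1+u)c_s(x)+\log(1+u)+2-(1-\beta_x)\sqrt{1+u}.$$

The right side is at most $\Delta_s^*(1+u)+K$ for a constant $K$. Indeed, if $c_s(x)>0$, then $\beta_x<1$ and the square root absorbs the logarithm. If $c_s(x)=0$, the term $\Delta_s^*(1+u)$ absorbs it.

Since $E_\infty(1+u)=E_\infty\rho_t$, summing over $t$ and using (4) gives

$$n(\Delta_s^*D_s+K)\ge\sum_tE_\infty A_t\varphi(\rho_t)\ge n\log\frac n{\alpha n+1}.$$

The last step is the log-sum inequality. Letting $n\to\infty$ yields $D_s\ge(b-K)/\Delta_s^*$.

### 5.2 Achievability

Apply Lemma 2 with $\ell=1$, taking $P_s$ to be an optimal law for the class of $s$ in the definition of $C_{\rm fb}$. We may then overwrite a fraction $\varepsilon$ of the symbols.

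We first construct a *probing rule*. At each step it either allows a data symbol or sends a chosen letter, called a probe. It uses a CUSUM with threshold $b+1$, taking $s_t=0$ in slots that are not fed to the CUSUM.

**One post-change state.** We use the on–off idea of [6]. Alternate $B$ data steps with a probing run. A run sends $x_1^*$ and feeds the observations to the CUSUM until the statistic returns to zero, by a reset or otherwise.

In state $0$, run lengths are i.i.d. Their mean is at most the mean time for a negative-drift random walk to become nonpositive, which does not depend on $b$. A sufficiently large constant $B$ therefore makes the long-run probing fraction less than $\varepsilon/2$.

After the change, the expected number of probes until an alarm is at most $(b+1+\gamma)/\Delta_1^*$. Each fresh run ends in an alarm with probability bounded away from zero, because a positive-drift walk stays positive forever with positive probability. The data steps therefore add $O(B)$ to the expected delay, whatever the past.

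**Several post-change states.** As in [5], we estimate the state and then use its best letter. Use frames of $f=\lceil\sqrt{b\log b}\rceil$ steps. Start each frame by probing every letter $k=O(\log b)$ times. Choose $k$ so that the maximum-likelihood estimate $\tilde s$ of the class errs with probability at most $1/b$ when the state is constant. If $\tilde s=0$, use the rest of the frame for data. Otherwise, send $x^*_{\tilde s}$ for the rest of the frame and feed the CUSUM with $s_t=\tilde s$.

In state $0$, the long-run probing fraction is at most $k|\mathcal X|/f+1/b$, which is less than $\varepsilon/2$ for large $b$. Complete frames in state $s$ contribute i.i.d. sums of $\log L_t$, bounded by $\gamma f$ and with mean at least $(f-k|\mathcal X|)(\Delta_s^*-2\gamma/b)$. By Lemma 1 and Wald's identity, the expected delay, whatever the past, is at most

$$f+\frac{f\,(b+1+\gamma f)}{(f-k|\mathcal X|)(\Delta_s^*-2\gamma/b)}=\frac b{\Delta_s^*}+O(\sqrt{b\log b}).$$

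**Restoring communication after the change.** Let $w=\lceil n^{1/4}\rceil$. Reserve every $w$-th slot for training, cycling through the input alphabet. Let $\hat s_t$ be the maximum-likelihood class estimate from the last $w|\mathcal X|$ training slots. Use $\hat s_t=0$ until that many are available. In every other slot, act as follows.

- If $\hat s_t=0$, execute one step of the probing rule, using $u_t^0(m)$ as the data symbol.
- If $\hat s_t\ne0$, raise an alarm and send $u_t^{\hat s_t}(m)$.

With probability $1-ne^{-\Omega(w)}$, the estimate is correct at all times except the $O(w^2)$ slots following $\nu$. The extra alarms therefore have expected number $o(1)$ under $P_\infty$. Together with the at most $\alpha n/e$ expected CUSUM alarms, they meet the false-alarm constraint.

On the same event, the input differs from the nominal input only at pre-change probes and in $o(n)$ other slots. The pre-change probes form an initial part of a state-$0$ trajectory of the probing rule. By the law of large numbers, there are at most $\varepsilon n/2$ of them with probability tending to one, uniformly in $m$ and $\nu$. Lemma 2 gives reliable decoding.

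Between $\nu$ and the next alarm, the probing rule is interrupted only by training. For large $n$, this adds $O(1)$ to the expected delay. Finally, the positions and letters of all probes are determined by past sensing outputs, so the detector does not need $m$. ∎

## 6. Theorem 3: parts (a), (b), and the upper bound in (d)

Fano's inequality forces the mean weight per letter of a rate-$R$ code to be at most $\Delta+o(1)$ as $n\to\infty$. The lower bound in (a) therefore follows from Lemma 3.

### 6.1 An identity for the rate

Let $-\lambda<0$ be the slope of a supporting line of $C$ at $\Delta$. A law $p$ attaining $C(\Delta)$ has $E_pc=\Delta$ and maximizes $I(p',V)+\lambda E_{p'}c$ over $p'$. Put $q=pV$ and $\sigma^2=\operatorname{Var}_pc$. The Kuhn–Tucker conditions say that

$$\delta(x):=R-\lambda(c(x)-\Delta)-\mathrm{KL}(V(\cdot|x)\|q)\ge0,$$

with equality on the support of $p$. In the noiseless case, $p$ and $\lambda$ are those of part (d), $q=p$, and $\delta\equiv0$.

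For a random input string and a set $J$ of slots, define the *loss*

$$\mathcal L(J)=\sum_{i\in J}E\delta(X_i)+\mathrm{KL}(P_{Z_J}\|q^J).$$

It is nonnegative. It is also superadditive over disjoint sets, since the reference law is a product. Expanding mutual information against $q^n$, as in [10], gives

$$I(X^n;Z^n)=nR-\lambda\sum_iE(c(X_i)-\Delta)-\mathcal L(\{1,\dots,n\}).\tag{5}$$

In particular, the maximizers of $I(p',V)+\lambda E_{p'}c$ are exactly the laws with $p'V=q$ and $E_{p'}\delta=0$.

### 6.2 Confining random walks

**Lemma 4.** *Suppose $\sigma>0$. Fix an integer $N\ge1$ and constants $k,\varepsilon>0$, $a\ge0$. Let $\xi_1,\dots,\xi_N$ be independent walks from zero with steps $c(X)-\Delta+aT^{-2/3}$, where $X\sim p$. Put*

$$y_j=(j-\tfrac12)k,\qquad \mathcal O=\{0<z_1<\dots<z_N<Nk\},\qquad \mu=\frac{\pi^2\sigma^2}{2N^2k^2}\sum_{j=1}^Nj^2.$$

*For large $T$, the following hold together with probability at least $\exp(-(\mu+\varepsilon)T^{1/3})$:*

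1. *$y+T^{-1/3}\xi(t)\in\mathcal O$ for all $t\le T$;*
2. *$|\xi_j(T)|\le\varepsilon T^{1/3}$ for all $j$;*
3. *$|\xi_j(t)-\xi_j(u)|\le2T^{0.3}$ for all $j$ and all $t,u\le T$ with $|t-u|\le\sqrt T$.*

*Proof.* We use the small-deviation method of [11]. The Dirichlet eigenfunctions of $-\frac{\sigma^2}2\nabla^2$ on $\mathcal O$ are the antisymmetrized products of sines (compare [12]). The lowest is $\det[\sin(j\pi z_i/(Nk))]_{i,j\le N}$. It has eigenvalue $\mu$ and does not vanish in $\mathcal O$.

Choose a closed ball $\mathcal B\subset\mathcal O$ centered at $y$, with radius at most $\varepsilon$. Start a Brownian motion of variance $\sigma^2$ anywhere in $\mathcal B$. By the eigenfunction expansion, for large fixed $H$ it stays in $\mathcal O$ until time $H$ and ends in the interior of $\mathcal B$ with probability at least $2e^{-(\mu+\varepsilon)H}$.

Split $[0,T]$ into $\lfloor T^{1/3}/H\rfloor$ nearly equal pieces. By Donsker's theorem and compactness of $\mathcal B$, the same lower bound holds up to $o(1)$ for the rescaled walks on each piece, uniformly over starting points in $\mathcal B$. By Hoeffding's inequality, an increment larger than $T^{0.3}$ over at most $\sqrt T$ steps occurs within a piece with probability $o(1)$. Excluding this event leaves probability at least $e^{-(\mu+\varepsilon)H}$ per piece. Multiply these bounds using the Markov property. ∎

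### 6.3 Upper bounds in (a) and (b)

Let $T=\lceil b\rceil$ and $1\le k=o(T)$. Suppose an input law on $\mathcal X^T$ has zero loss and gives probability at least $e^{-k}$ to the event

$$\max_{t\le T}\Big|\sum_{i\le t}(c(X_i)-\Delta)\Big|\le k.\tag{6}$$

We claim that $D(R,\alpha)\le b/\Delta+O(k)$.

Condition on (6). The output density relative to $q^T$ is then at most $e^k$, so (5) gives mutual information at least $TR-(\lambda+1)k$. Append $O(k)$ independent letters from a capacity-achieving law. Since $C(0)>R$, this raises the information per letter above $R$.

Apply Lemma 2 to these blocks. Every interval of $u$ letters has weight at least $(\Delta-O(k/T))u-O(k)$. Lemma 1 proves the claim.

For (a), use the law $p^T$. Lemma 4 with $N=1$ and $a=0$ allows $k=O(T^{1/3})$ in (6). If $\sigma=0$, event (6) holds automatically.

For (b), there are maximizers $p_\pm$ with mean weights $\Delta\pm\eta$, where $\eta>0$. Draw the next letter from $p_+$ when the running sum in (6) is nonpositive, and from $p_-$ otherwise. Both laws have output $q$ and are supported on $\{\delta=0\}$, so the loss is zero.

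An excursion beyond $\pm k$ requires a walk with bounded steps to travel $k-\gamma$ against its drift. A union bound over starting times bounds the probability by $O(T)e^{-\Omega(k)}$. We may therefore take $k=O(\log T)$. This proves (a) and (b).

### 6.4 Upper bound in (d)

Define

$$\kappa=\min_{k>0}\left(k+\frac{\pi^2\sigma^2}{6\lambda k^2}\right)=\left(\frac{9\pi^2\sigma^2}{8\lambda}\right)^{1/3}.\tag{7}$$

Apply Lemma 4 with the minimizing $k$ and with $a=(\mu+\varepsilon)/(\lambda N)+2\varepsilon$. Let $T$ be the least positive integer satisfying

$$T\Delta-(a+k+\varepsilon)T^{1/3}\ge b.$$

The event in Lemma 4 is a set of $N\times T$ arrays of letters. Since $p(x)=e^{-R+\lambda(c(x)-\Delta)}$, property 2 shows that each array in the set has probability at most $\exp(-NTR-\lambda N(a-\varepsilon)T^{1/3})$. There are consequently more than $e^{NTR}$ arrays. Reading them row by row and concatenating them gives a code of rate $R$.

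Property 1 gives $\xi_{j+1}(t)-\xi_j(t)\ge-kT^{1/3}$. Because of the walls at $0$ and $Nk$, this also holds between the last row of one array and the first row of the next. Every window of length $T$ therefore has weight

$$T\Delta-aT^{1/3}+\xi_j(T)-\xi_j(t)+\xi_{j+1}(t)\ge b.$$

Use the CUSUM with threshold $b$. To bound its delay, extend the codeword indefinitely with further arrays. Let $\Gamma(u)$ and $\Lambda(u)$ be the weight and log-likelihood sum of the first $u$ post-change slots. Let $\tau$ be the first $u$ with $\Lambda(u)\ge b$. With $\Delta'=\Delta-aT^{-2/3}$, properties 1 and 3 give

$$\Gamma(u)=\Delta'u+O\big(T^{1/3}(1+u/T)\big),$$

$$\Gamma(u)=\Gamma(T)+\Delta'(u-T)+O\big(T^{0.3}(1+|u-T|/\sqrt T)\big).$$

The first estimate and Wald's identity give $E\tau=O(T)$. Since $\Lambda-\Gamma$ is a martingale with bounded increments, $E(\Lambda(\tau)-\Gamma(\tau))^2=O(T)$. Also $\Lambda(\tau)=\Delta'T+O(T^{1/3})$, so the first estimate gives $E|\tau-T|=O(\sqrt T)$. The second estimate now yields

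$$b+\gamma\ge E\Gamma(\tau)\ge b+\Delta'(E\tau-T)-O(T^{0.3}).$$

The delay is therefore at most $T+O(T^{0.3})$. As $N\to\infty$ and $\varepsilon\to0$, we have $a+k+\varepsilon\to\kappa$. Hence

$$\Delta\,D(R,\alpha)\le b+(\kappa+o(1))(b/\Delta)^{1/3}.$$

## 7. Theorem 3: lower bounds in (c) and (d)

Put

$$\theta=\liminf_{\alpha\to0}\frac{(\Delta D(R,\alpha)-b)^+}{(b/\Delta)^{1/3}}.$$

This is finite by (a). We must show that $\theta>0$ in case (c) and $\theta\ge\kappa$ in case (d).

Work along a sequence attaining the lower limit, and let $T=\lceil\max(D(R,\alpha),b/\Delta)\rceil+2$. Then $T\Delta-b=(\theta+o(1))T^{1/3}$. For each $\alpha$, choose a scheme with delay at most $T-1$. Take $n\ge T^5$ large enough that, for a uniform message, Fano's inequality gives $I(X^n;Z^n)\ge n(R-T^{-2})$.

Define the window surplus and the loss per slot by

$$G_t=\sum_{i=t+1}^{t+T}c(X_i)-b,\qquad \bar{\mathcal L}=\frac1n\mathcal L(\{1,\dots,n\}).$$

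Each letter belongs to at most $T$ windows, so (5) implies

$$T\bar{\mathcal L}+\frac\lambda n\sum_{t=0}^{n-T}EG_t\le(\lambda\theta+o(1))T^{1/3}.\tag{8}$$

Since $|G_t|=O(T)$ and $n\ge T^5$, we may ignore $O(T)$ values of $t$ at either end.

### Step 1: output statistics control the input weights

In both cases, every maximizer of $I(p',V)+\lambda E_{p'}c$ has mean weight $\Delta$. In (c), a different mean would make $C$ affine on an interval containing $\Delta$. In (d), the maximizer is unique.

The two linear programs

$$\max\{\pm E_{p'}(c-\Delta):\ p'\ge0,\ p'V=q,\ E_{p'}\delta\le0\}$$

therefore have value zero. By duality, there are functions $g_\pm$ on the output alphabet and a constant $K\ge0$ such that

$$E_qg_\pm=0,\qquad \pm(c-\Delta)\le Vg_\pm+K\delta.\tag{9}$$

Here $Vg(x)=E[g(Z)\mid X=x]$.

### Step 2: small delay forces heavy windows

Fix a codeword and a quiet time $t$, as defined in Section 4. Work under a change at $t+1$, with $\Gamma$ and $\Lambda$ as in Section 6.4. Put

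$$r=\lceil T^{0.6}\rceil,\qquad \omega_t=\max_{|u-T|\le r}|\Gamma(u)-\Gamma(T)-\Delta(u-T)|.$$

We claim that, for large $T$,

$$G_t\ge-\omega_t-7\log T.\tag{10}$$

Let $h=b-7\log T$. Let $\tau$ be the first $u$ with $\Lambda(u)\ge h$, truncated at $2T$. A change of measure, as in [4], gives

$$P(d_{t+1}<\tau)\le e^h\alpha T^5=T^{-2}.$$

Hence $E\tau\le T-1+2/T\le T-1/2$. By Hoeffding's inequality, the event

$$\mathcal E=\Big\{\max_{u\le2T}|\Lambda(u)-\Gamma(u)|<\Delta r/4\Big\}$$

has probability $1-o(1/T)$. It follows that $\Gamma(T)>h-\Delta r/4$. Otherwise, since $\Gamma$ is nondecreasing, we would have $\tau>T$ on $\mathcal E$, contradicting the bound on $E\tau$.

Suppose (10) fails, so that $\Gamma(T)<h-\omega_t$. Then $\omega_t<\Delta r/4$, and consequently

$$\Gamma(T-r)<h-\Delta r,\qquad \Gamma(T+r)>h+\Delta r/2.$$

On $\mathcal E$, we thus have $|\tau-T|\le r$ and $\Lambda(\tau)\ge h$. Off $\mathcal E$, all quantities involved are $O(T)$. Wald's identity gives

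$$h-o(1)\le E\Gamma(\tau)\le\Gamma(T)+\omega_t+\Delta(E\tau-T)+o(1)\le h-\Delta/2+o(1).$$

This contradiction proves (10).

### Step 3: finding a cell with small loss and small surplus

Fix $H>0$ and an integer $N\ge2$. Fold time into rows of length $T$. Split every row in the same way into $\lfloor T^{1/3}/H\rfloor$ nearly equal *segments*. Their lengths are $(1+o(1))\ell$, where $\ell=HT^{2/3}$.

For a segment $I$, let $\Omega(I)$ be the maximum of $|\sum_{i\in I'}(c(X_i)-\Delta)|$ over intervals $I'\subset I$ of length at most $r$. Let $F$ be the maximum of $\sum_{i\in I'}g_\pm(Z_i)$ over the same intervals and both signs. By (9),

$$\Omega(I)\le E[F\mid X^n]+K\sum_{i\in I}\delta(X_i).$$

Under $q^I$, Hoeffding's lemma gives $Ee^{F/\sqrt r}=O(T^2)$. Inequality (1) therefore yields

$$E\Omega(I)=O\big(\sqrt r\,(\mathcal L(I)+\log T)\big).\tag{11}$$

For $t\in I$, $\omega_t$ is at most the sum of $\Omega$ over $I+T$ and its two neighbors in time. By (3), for each message only a fraction $O(\ell/T^3)$ of the segments contain a time that is not quiet. On those segments, use $G_t\ge-b$.

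By (10), (11) and superadditivity, the average over segments of $E(\min_{t\in I}G_t)^-$ is therefore

$$O\big(\sqrt r\,(\ell\bar{\mathcal L}+\log T)\big)=o(T)\,\bar{\mathcal L}+o(T^{1/3}).$$

Define the nonnegative area

$$\Phi(I)=\sum_{t\in I}\Big(G_t-\min_{u\in I}G_u\Big).$$

Substituting into (8) gives

$$T\bar{\mathcal L}+\frac\lambda n\sum_IE\Phi(I)\le(\lambda\theta+o(1))T^{1/3}.\tag{12}$$

Since $G_t-G_{t-1}=c(X_{t+T})-c(X_t)$, the area $\Phi(I)$ depends only on the inputs in $I\cup(I+T)$.

Group the segments into disjoint *cells* $\mathcal C=\bigcup_{j=0}^{N-1}(I+jT)$. There are $(1+o(1))n/(N\ell)$ cells. For each, put

$$\Psi=\frac1T\sum_{j=0}^{N-2}\Phi(I+jT).$$

This is a function of the inputs in that cell. By (12) and superadditivity, some cell satisfies

$$\mathcal L(\mathcal C)+\lambda E\Psi\le NH\lambda\theta+o(1).\tag{13}$$

### Step 4: proof of (c)

Suppose $\theta=0$, and take $N=2$, $H=1$. Then $\mathcal L(\mathcal C)\to0$ and $E\Phi(I)=o(\ell^{3/2})$. By averaging, there are deterministic times $u$ in the first third of $I$ and $v$ in the last third such that $E|G_v-G_u|=o(\sqrt\ell)$.

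Let $J=(u,v]\cup(u+T,v+T]$ and $M=|J|=\Theta(\ell)$. Put $\epsilon_i=-1$ on the first interval and $\epsilon_i=1$ on the second. Then

$$\mathcal L(J)\to0,\qquad E\Big|\sum_{i\in J}\epsilon_i(c(X_i)-\Delta)\Big|=o(\sqrt M).\tag{14}$$

We show that such a precise cancellation among the inputs would be visible at the output.

Put $e=Vg_+-(c-\Delta)$. By (9), $|e|\le V(g_++g_-)+3K\delta$. Apply (1) to $\eta M^{-1/2}\sum_{i\in J}(g_++g_-)(Z_i)$, with fixed $\eta>0$, and use Hoeffding's lemma. This gives

$$E\sum_{i\in J}|e(X_i)|\le\sqrt M\big(\mathcal L(J)/\eta+O(\eta)\big)+3K\mathcal L(J).$$

Since $\eta$ is arbitrary, the left side is $o(\sqrt M)$.

Let $a_i=Vg_+(X_i)$ and $\sigma_0=\min_x|c(x)-\Delta|>0$. Together with (14), the last estimate gives an event $\mathcal G$, determined by the input and with probability tending to one, on which

$$\sum_{i\in J}\epsilon_ia_i=o(\sqrt M),\qquad \sum_{i\in J}a_i^2\ge(\sigma_0^2-o(1))M.$$

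Consider the output statistic

$$\Xi=\frac1M\left[\Big(\sum_{i\in J}\epsilon_ig_+(Z_i)\Big)^2-\sum_{i\in J}g_+(Z_i)^2\right].$$

Its mean under $q^J$ is zero. Given the input, its mean is $M^{-1}[(\sum\epsilon_ia_i)^2-\sum a_i^2]$. Hence $E[\Xi\mid\mathcal G]\le-\sigma_0^2+o(1)$.

The second moment of $\Xi$ is bounded both under $q^J$ and given any input in $\mathcal G$. Indeed, in each case $\sum\epsilon_ig_+(Z_i)$ has independent bounded terms and mean $o(\sqrt M)$, so its fourth moment is $O(M^2)$.

By (14) and Pinsker's inequality, the total variation distance between $q^J$ and the output law given $\mathcal G$ tends to zero. By Cauchy–Schwarz, the difference between the two means of $\Xi$ must then tend to zero. This is a contradiction, so $\theta>0$ and (c) follows.

### Step 5: proof of (d)

Now $\mathcal L(\mathcal C)=\mathrm{KL}(P_{X_{\mathcal C}}\|p^{\mathcal C})$. By (1) and (13),

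$$NH\lambda\theta+o(1)\ge-\log E_{p^{\mathcal C}}e^{-\lambda\Psi}.$$

Take $N\ge3$ and $H>2$. Let $B_1,\dots,B_N$ be independent Brownian motions from zero with variance $\sigma^2$, and put $\zeta_j=B_{j+1}-B_j$. Under $p^{\mathcal C}$, Donsker's theorem shows that $\Psi$ converges in law to

$$\Psi_H=\sum_{j=1}^{N-1}\int_0^H\Big(\zeta_j(t)-\min_{[0,H]}\zeta_j\Big)dt.$$

Therefore

$$NH\lambda\theta\ge-\log Ee^{-\lambda\Psi_H}.\tag{15}$$

Let $\mathsf P_H$ be the Feynman–Kac semigroup of the gap process $g+\zeta(t)$, killed on leaving $(0,\infty)^{N-1}$, with potential $\lambda\sum_jg_j$. It is self-adjoint with respect to Lebesgue measure. Survival means that $g_j>-\min\zeta_j$ for every $j$. Integrating over the initial gaps gives

$$\langle1,\mathsf P_H1\rangle=(\lambda H)^{-(N-1)}Ee^{-\lambda\Psi_H}.\tag{16}$$

In particular, $\|\mathsf P_11\|_2^2=\langle1,\mathsf P_21\rangle\le(2\lambda)^{-(N-1)}$.

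Write $g_j=z_{j+1}-z_j$ and $w=z_N-z_1$. For a smooth compactly supported function $\phi$ of the gaps, the quadratic form associated with the semigroup is

$$\int\left(\frac{\sigma^2}2\sum_{i=1}^N|\partial_{z_i}\phi|^2+\lambda w\phi^2\right)dg.$$

Drop the terms $i=1$ and $i=N$, and hold $w$ fixed. The remaining $N-2$ coordinates range over an ordered simplex of width $w$, with Dirichlet boundary conditions. As in Lemma 4, its lowest eigenvalue is

$$\frac{\pi^2\sigma^2}{2w^2}\sum_{j=1}^{N-2}j^2\ge\frac{\pi^2\sigma^2(N-2)^3}{6w^2}.$$

By (7), the form is at least $\|\phi\|_2^2$ times

$$\min_{w>0}\left(\frac{\pi^2\sigma^2(N-2)^3}{6w^2}+\lambda w\right)=(N-2)\lambda\kappa.$$

Thus $\|\mathsf P_{H-2}\|\le e^{-(H-2)(N-2)\lambda\kappa}$. Writing $\langle1,\mathsf P_H1\rangle=\langle\mathsf P_11,\mathsf P_{H-2}\mathsf P_11\rangle$ in (16) gives

$$Ee^{-\lambda\Psi_H}\le(H/2)^{N-1}e^{-(H-2)(N-2)\lambda\kappa}.$$

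Insert this into (15) and let $H\to\infty$ to obtain $\theta\ge\kappa(N-2)/N$. Letting $N\to\infty$ gives $\theta\ge\kappa$. This matches Section 6.4 and completes the proof of Theorem 3. ∎

## 8. Remaining questions

For noisy data channels, Theorem 3(c) gives the order of the second term but not its constant. At endpoints of affine pieces of $C$, and at the finitely many speeds $c(x)$, we have in general only the bounds in (a). The feedback scheme interrupts the data while it confirms a change, so decoding deadlines shorter than the detection delay would define a different problem.
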